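\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem*{maintheorem}{\bf Main Theorem}
\newtheorem{mytheorem}{\bf Theorem}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cU{\mathcal U}
\def\cD{\mathcal D}
\def\eps{\epsilon}
\newcommand\Prob{{\mathbb P}}
\newcommand{\Diff}{{\operatorname{Diff}}}
\newcommand{\htop}{h_{\operatorname{top}}}

\title{Tail entropy detects dominated splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzi, Crovisier and Fisher proved that a $C^1$-generic conservative diffeomorphism with no dominated splitting produces all its entropy at arbitrarily small scales: its tail entropy equals its topological entropy. They asked whether this can also happen in the presence of a dominated splitting. We show that it cannot. The tail entropy is strictly smaller than the topological entropy on an open and dense set of volume-preserving or symplectic diffeomorphisms with a dominated splitting, and on an open and dense set of robustly transitive diffeomorphisms.

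This characterizes domination in purely topological terms. For generic conservative diffeomorphisms, the existence of a dominated splitting is therefore invariant under topological conjugacy. So are partial hyperbolicity in the symplectic case and positivity of the metric entropy in the volume-preserving case.
\end{abstract}

\tableofcontents

\section{Introduction}

Generic conservative $C^1$-diffeomorphisms fall into two families, according to whether or not the tangent bundle has a dominated splitting. This alternative governs robust transitivity \cite{BDP}, the Lyapunov exponents of the volume \cite{ACW}, and the way entropy is produced \cite{BCF}. It is defined by the derivative, and a topological conjugacy has no evident reason to respect it. We show that it can be read from two topological invariants, the topological entropy and the tail entropy.

Two mechanisms are in competition. Inside a bundle with no domination, homoclinic tangencies create horseshoes of arbitrarily small size. This construction goes back to Newhouse \cite{Newhouse}. It was developed by Catalan and Tahzibi \cite{CT} and made optimal by Buzzi, Crovisier and Fisher \cite{BCF}. Across a dominated splitting, orbits separate at a definite scale. The first mechanism can be much stronger than the second. We prove that the two can nevertheless be combined so as to beat the first alone.

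\subsection{Entropy beyond the tail entropy}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$, with a volume or symplectic form $\omega$. An invariant continuous splitting $TM=E_1\oplus\dots\oplus E_\ell$ with $\ell\geq2$ is \emph{dominated} if, for some $N\geq1$, any unit vectors $u\in E_i(x)$ and $v\in E_{i+1}(x)$ satisfy $\|Df^Nu\|\leq\frac12\|Df^Nv\|$. The diffeomorphisms with such a splitting form an open subset $\cD_\omega(M)$ of $\Diff^1_\omega(M)$. Each of them has a unique \emph{finest} dominated splitting \cite[Appendix B]{BDV}.

The \emph{tail entropy} \cite{Mi} is
$$
h^*(f)=\lim_{\eps\to0}\ \sup_{x\in M}\ \htop\big(f,\{y:\ d(f^nx,f^ny)\leq\eps\text{ for all }n\geq0\}\big).
$$
It is invariant under topological conjugacy and is at most $\htop(f)$.

For an ergodic measure $\mu$ and an invariant bundle $E$, let $\Delta^+_E(f,\mu)$ and $-\Delta^-_E(f,\mu)$ be the sums of the positive and of the negative Lyapunov exponents along $E$. Set $\Delta_E=\min(\Delta^+_E,\Delta^-_E)$. We start from two results of \cite{BCF}.
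\begin{itemize}
\item[--] A generic $f\in\Diff^1_\omega(M)$ with no dominated splitting has $h^*(f)=\htop(f)$ \cite[Theorem 3]{BCF}.
\item[--] Any $C^1$-diffeomorphism with a dominated splitting $E_1\oplus\dots\oplus E_\ell$ satisfies \cite[Theorem 7.6]{BCF}
\begin{equation}\label{e.tail}
h^*(f)\leq\sup\{\Delta_{E_i}(f,\mu):\ \mu\text{ ergodic},\ 1\leq i\leq\ell\}.
\end{equation}
\end{itemize}
For generic conservative diffeomorphisms and the finest splitting, \eqref{e.tail} is an equality \cite[Theorem 4]{BCF}. Question 1.7(i) of \cite{BCF} asks whether a generic element of $\cD_\omega(M)$ may have $h^*(f)=\htop(f)$. The answer is negative.

\begin{maintheorem}
Any diffeomorphism $f$ in an open and dense subset of $\cD_\omega(M)$ has a horseshoe $K$ such that
$$
\htop(f,K)>\sup\{\Delta_{E_i}(f,\mu):\ \mu\text{ ergodic},\ 1\leq i\leq\ell\},
$$
where $E_1\oplus\dots\oplus E_\ell$ is the finest dominated splitting of $f$. In particular $h^*(f)<\htop(f)$.
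\end{maintheorem}

When each $E_i$ is one-dimensional or uniformly hyperbolic, the tail entropy vanishes \cite{DFPV,LVY} and the statement reduces to the existence of a horseshoe. The new case is that of a bundle carrying exponents of both signs. We make no assumption on the size of these exponents, nor any assumption of partial hyperbolicity.

\subsection{Consequences for conservative diffeomorphisms}

\paragraph{a -- A topological characterization of domination.}
Corollary 1.4 of \cite{BCF} characterizes domination by comparing $h^*(f)$ with Lyapunov exponents. The following criterion does not involve the derivative.

\begin{mytheorem}\label{t.dichotomy}
For a generic $f\in\Diff^1_\omega(M)$, the following are equivalent:
\begin{itemize}
\item[(i)] $h^*(f)<\htop(f)$;
\item[(ii)] $f$ has a dominated splitting;
\item[(iii)] (volume-preserving case) the volume has positive entropy;\\
(symplectic case) $f$ is partially hyperbolic, possibly with trivial center.
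\end{itemize}
\end{mytheorem}

The equivalence of (ii) and (iii) was known, see \cite{ACW} and \cite{BV}.

\paragraph{b -- Invariance under conjugacy.}
In the next statement the conjugacy is an arbitrary homeomorphism. It need not preserve the volume, or even the sets of volume zero.

\begin{corollary}\label{c.invariance}
There is a dense G$_\delta$ subset of $\Diff^1_\omega(M)$ in which two topologically conjugate diffeomorphisms either both satisfy (ii) and (iii), or both fail them.
\end{corollary}

\paragraph{c -- Measures with large entropy.}
The proof in \cite{BCF} that generic diffeomorphisms without domination have no measure of maximal entropy shows that nearly maximal measures concentrate near periodic orbits. Domination excludes such a complete loss of entropy.

\begin{corollary}\label{c.limit}
For $f$ in an open and dense subset of $\cD_\omega(M)$ there is $h>0$ with the following property. If invariant measures $\mu_n$ satisfy $h(f,\mu_n)\to\htop(f)$, then each weak-$*$ limit point of $(\mu_n)$ has entropy at least $h$.
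\end{corollary}

\subsection{Consequences for dissipative diffeomorphisms}

A diffeomorphism is \emph{robustly transitive} if all $C^1$-nearby diffeomorphisms are transitive. It then has a dominated splitting \cite{BDP}, and our proof applies to it.

\begin{mytheorem}\label{t.robust}
The conclusion of the Main Theorem holds on an open and dense subset of the robustly transitive diffeomorphisms in $\Diff^1(M)$.
\end{mytheorem}

These results settle one of the questions of \cite{BCF}. They do not decide whether a generic element of $\cD_\omega(M)$ has a measure of maximal entropy. They also do not address the problems raised there on non-isolated chain-recurrence classes.

\subsection{Outline}

Let $O$ be a periodic orbit and $E$ a bundle of the finest splitting. The horseshoes of \cite{BCF} follow $O$ for a long time $n$, pass through a tangency, and have about $e^{n\Delta_E(O)}$ branches. We insert in each loop one excursion along the strong directions. There are about $n$ choices for its date, so the entropy increases by about $(\log n)/n$. Two difficulties arise.

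First, the excursion must not disturb the tangency, which requires exponential precision inside $E$. We use a strong homoclinic orbit, joining the strongest unstable and the strongest stable directions of $O$, with a diagonal transition.

Second, the gain is smaller than any error allowed in advance. The supremum in \eqref{e.tail} must therefore be \emph{exactly} attained on $O$, and must remain so after all the perturbations. We achieve this by strengthening $O$ at a very small scale, so that every other orbit which approaches $O$ loses more than it gains.

The circular permutation of the coordinates at the tangency comes from \cite[Section 4]{BCF}. The idea of raising the exponents of a periodic orbit at a small scale comes from \cite[Section 6]{BCF}. Our exact version is an analogue of the locking of periodic maximizers in ergodic optimization, see \cite{Co}. Strong homoclinic orbits are a standard tool \cite{BD}, as is the diagonalization of transitions \cite{BDP,ABCDW}.

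Section~\ref{s.prelim} rewrites the bound \eqref{e.tail} in a subadditive form. Section~\ref{s.tools} collects the perturbative tools. Section~\ref{s.lock} locks the maximum on a periodic orbit. Section~\ref{s.main} builds the horseshoe and Section~\ref{s.consequences} derives the consequences.

\section{Preliminaries}\label{s.prelim}

We treat the volume-preserving, symplectic and robustly transitive settings together. In the first two, all charts, linear maps and perturbations are conservative. A \emph{horseshoe} is a hyperbolic set conjugate to a transitive subshift of finite type which is not a periodic orbit. It persists under $C^1$-small perturbations, with the same entropy.

\paragraph{Finest dominated splitting.}
The number of bundles of the finest dominated splitting is bounded and lower semicontinuous. It is thus locally constant on an open and dense set. From now on we fix an open set $\cU$ on which the finest splitting $E_1\oplus\dots\oplus E_\ell$, $\ell\geq2$, varies continuously and has uniform constants of domination. It is enough to prove the theorems in such sets.

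Let $\Prob(f)$ be the set of invariant probability measures. For $\mu\in\Prob(f)$, let $\lambda_1(\mu)\leq\dots\leq\lambda_d(\mu)$ be the $\mu$-averages of the ordered Lyapunov exponents. Let $I_i$ be the interval of indices which corresponds to $E_i$. For $0\leq k\leq\dim E_i$, let $I_{i,k}$ consist of its $k$ largest elements. We set
$$
J_i(\mu)=\sum_{j\in I_i}\lambda_j(\mu),\qquad \sigma_{i,k}(\mu)=\sum_{j\in I_{i,k}}\lambda_j(\mu).
$$
Both functions are affine. The first is continuous and the second upper semicontinuous. We use two standard facts.
\begin{itemize}
\item[(D1)] $J_1<0<J_\ell$ on $\Prob(f)$. In the conservative settings this holds because the exponents have sum zero. In the robustly transitive setting it is the volume hyperbolicity proved in \cite{BDP}.
\item[(D2)] In the symplectic case, $E_i$ and $E_j$ are $\omega$-orthogonal unless $i+j=\ell+1$. The bundle $E_i$ is uniformly contracted if $2i<\ell+1$ and uniformly expanded if $2i>\ell+1$ \cite{BV}. If $2i=\ell+1$, it is symplectic and $J_i=0$.
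\end{itemize}

\paragraph{The maximal exponent.}
Write $t^+=\max(t,0)$. For an ergodic measure, $\Delta^+_{E_i}=\max_k\sigma_{i,k}$ and $\Delta^-_{E_i}=\Delta^+_{E_i}-J_i$. Hence $\Delta_{E_i}=\max_k\sigma_{i,k}-J_i^+$. The right-hand side of \eqref{e.tail} is therefore at most
$$
S(f):=\max_{i,k}\ \max_{\mu\in\Prob(f)}\big(\sigma_{i,k}(\mu)-J_i(\mu)^+\big)\geq0.
$$
Note that $S(f^{-1})=S(f)$.

Fix $f\in\cU$. We have $J^+=\max_{\theta\in[0,1]}\theta J$, and $(\sigma_{i,k},J_i)$ maps $\Prob(f)$ onto a bounded convex subset of the plane. The minimax theorem gives numbers $\theta_{i,k}\in[0,1]$ such that
\begin{equation}\label{e.phi}
\phi_{i,k}:=\sigma_{i,k}-\theta_{i,k}J_i\leq S(f)\quad\text{on }\Prob(f).
\end{equation}
We keep these numbers when we define $\phi_{i,k}$ for other maps $g\in\cU$. Since $\sigma_{i,k}-J_i^+\leq\phi_{i,k}$, a common upper bound for the functions $\phi_{i,k}$ on $\Prob(g)$ is an upper bound for $S(g)$.

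\paragraph{Growth along orbit segments.}
For $g\in\cU$, the function $\phi_{i,k}$ is the growth rate of the subadditive sequence
$$
a_n(g,x)=\log\|\wedge^k(Dg^n|E_i(x))\|-\theta_{i,k}\log|\det(Dg^n|E_i(x))|.
$$
We omit the indices $i,k$ from $a_n$. For a linear map $L$ with singular values $s_1\leq\dots\leq s_d$, let
$$\alpha(L)=\sum_{j\in I_{i,k}}\log s_j-\theta_{i,k}\sum_{j\in I_i}\log s_j.$$
By uniform domination, the singular values of $Dg^n|E_i$ agree, up to a bounded factor, with those of $Dg^n$ whose indices are in $I_i$. So there is a constant $C_0$, uniform in $g\in\cU$, $x$ and $n$, such that
\begin{equation}\label{e.local}
|a_n(g,x)-\alpha(Dg^n(x))|\leq C_0.
\end{equation}
Up to a bounded error, $a_n$ thus depends only on the derivative along the orbit segment.

\begin{lemma}\label{l.segment}
For any $\eps>0$ there are $\eps_0,C>0$ with the following property. Suppose that the $1$-jets of $g\in\cU$ and $f$ are $\eps_0$-close at each of the points $x,g(x),\dots,g^{n-1}(x)$. Then, for all $i,k$,
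$$a_n(g,x)\leq n(S(f)+\eps)+C.$$
In particular $S$ is upper semicontinuous on $\cU$.
\end{lemma}

\begin{proof}
By \eqref{e.phi} and the semi-uniform subadditive ergodic theorem \cite{Sc}, all large $N$ satisfy $\max_xa_N(f,x)\leq N(S(f)+\eps/2)$. Choose such an $N$ with $N\eps/2>2C_0+1$. If $\eps_0$ is small, then $\alpha(Dg^N(y))\leq\alpha(Df^N(y))+1$ for any piece of length $N$ of the segment, starting at $y$. By \eqref{e.local} we get $a_N(g,y)\leq N(S(f)+\eps)$. The estimate follows by subadditivity. Applying it to all orbits of a map $g$ close to $f$ gives $S(g)\leq S(f)+\eps$.
\end{proof}

\section{Perturbative tools}\label{s.tools}

\subsection{Known results}

We use Franks' lemma in the form given in \cite[Theorem 3.4]{BCF} and \cite{BCF2}. A small change of the derivative on a finite set $X$ can be realized by a perturbation of comparable $C^1$-size. This perturbation is supported in an arbitrarily small neighborhood of $X$, does not change the map on $X$, and is affine in charts near $X$.

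We also use \emph{local translations}. In a fixed ball, a translation by a short vector $v$ on the ball of half the radius extends to a perturbation of the identity of $C^1$-size $O(|v|)$. In particular, a heteroclinic orbit which has been broken by a very small perturbation can be restored by a small one.

\begin{theorem}[\cite{BC,ArBC}; \cite{ABC} and {\cite[Corollary 3.12]{BCF}}]\label{t.generic}
A generic $f\in\cU$ is transitive. It has hyperbolic periodic orbits, and the homoclinic class of each of them is $M$. The Lyapunov exponents of any ergodic measure are approximated by those of periodic orbits.
\end{theorem}

The next statement is Hayashi's connecting lemma \cite{Ha}, applied in two disjoint perturbation boxes placed at $x$ and $y$. See \cite{BC,ArBC} for these boxes and for the conservative versions.

\begin{theorem}\label{t.connect}
Let $f$ be transitive and let $O_1,O_2$ be hyperbolic periodic orbits, possibly equal. Take $x\in W^u(O_1)\setminus O_1$ and $y\in W^s(O_2)\setminus O_2$. There is $g$ arbitrarily close to $f$, equal to $f$ near $O_1\cup O_2$, with an orbit that agrees with the $f$-orbit of $x$ in the remote past and with the $f$-orbit of $y$ in the remote future.
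\end{theorem}

The lack of domination enters only through the following result. It is the dichotomy for periodic linear systems with transitions of \cite[Proposition 2.1]{BDP}, and of \cite{HT} in the symplectic case, applied to the restriction of $Df$ to $E$.

\begin{theorem}\label{t.homothety}
Let $O$ be a hyperbolic periodic orbit whose homoclinic class is $M$. Let $E$ be a bundle of the finest dominated splitting, the middle one in the symplectic case. For any $\eps>0$, there are a periodic orbit $O'$ homoclinically related to $O$ and an $\eps$-perturbation of the cocycle $Df|E$ over $O'$ whose product over the period is a homothety. In the symplectic case the perturbation is symplectic.
\end{theorem}

\subsection{Transitions}

Let $g$ be linear in charts near two hyperbolic periodic orbits, possibly equal. Let $D_1,D_2$ be return maps at points $p_1,p_2$ of these orbits. Assume that, in suitable bases, both are block diagonal for the same decomposition $\RR^d=F_1\oplus\dots\oplus F_m$, and that the moduli of the eigenvalues strictly increase from each block to the next. In the symplectic case we require that $\omega$ pairs $F_j$ with $F_{m+1-j}$.

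Consider an orbit going from a point $x$ of the local unstable space of $p_1$ to a point $y$ of the local stable space of $p_2$. Its \emph{transition} is the derivative $Q$ of the corresponding iterate at $x$. We call $Q$ \emph{regular} if
$$Q=UQ'L,$$
where $Q'$ is block diagonal, $U-I$ sends each block into the earlier ones, and $L-I$ sends each block into the later ones. This holds exactly when $Q(F_j\oplus\dots\oplus F_m)$ is transverse to $F_1\oplus\dots\oplus F_{j-1}$ for all $j$. The condition is open and dense in each of our three settings. The factorization is unique, so its factors are symplectic when $Q$ is.

\begin{lemma}\label{l.LU}
Let $Q$ be regular. For $a$ large, two perturbations given by Franks' lemma, at the two ends of the orbit from $D_1^{-a}x$ to $D_2^ay$, turn its transition into $D_2^aQ'D_1^a$. Their size tends to $0$ as $a\to\infty$.
\end{lemma}

\begin{proof}
We have $D_2^aQD_1^a=(D_2^aUD_2^{-a})\,D_2^aQ'D_1^a\,(D_1^{-a}LD_1^a)$. The two factors in parentheses tend to the identity, and we cancel them.
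\end{proof}

We will also close cycles of such orbits. If $y$ is in the stable space and $x$ in the unstable space of a hyperbolic linear map $D$, then $D^n(y+D^{-n}x)=x+D^ny$. For large $n$, small local translations near $x$ and $y$ therefore turn a cycle into a periodic orbit. Its return map is the product of the transitions and of the chosen powers of the return maps.

\subsection{Simple periodic orbits}

A periodic orbit is \emph{simple} if it is hyperbolic and its eigenvalues are real with distinct moduli. This property is robust. A simple orbit $O$ has one-dimensional strong stable and strong unstable manifolds $W^1(O)$ and $W^d(O)$, tangent to the first and to the last eigendirection.

The following lemma is known for dissipative diffeomorphisms \cite{BDP,ABCDW}. We recall the argument, which is also valid in the conservative settings.

\begin{lemma}\label{l.simple}
Let $f\in\cU$ be generic and $\mu\in\Prob(f)$. There are diffeomorphisms arbitrarily close to $f$ having a simple periodic orbit whose exponents are arbitrarily close to $\lambda_1(\mu),\dots,\lambda_d(\mu)$.
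\end{lemma}

\begin{proof}
All the perturbations below are arbitrarily small. By the ergodic decomposition and Theorem~\ref{t.generic}, the exponents of $\mu$ are close to a convex combination of those of finitely many periodic orbits.

Let $O$ be one of them. We make the map linear near $O$, with simple eigenvalues whose arguments are in $\pi\QQ$. If some of them have modulus one, we replace $O$ by the orbit of a generic point of the sum of the corresponding eigenspaces. This orbit is periodic and has the same exponents. Its return map is the identity on that sum, so a further perturbation makes it hyperbolic.

Once these orbits are hyperbolic, they persist. By Theorem~\ref{t.generic} we may assume that $O$ has a transverse homoclinic orbit. We linearize again and adjust the eigenvalues so that some power $D$ of the return map is diagonalizable with positive eigenvalues. Take its eigenspaces as blocks. We make the transition regular, apply Lemma~\ref{l.LU} to make it block diagonal, and close the cycle after $n$ iterates of $D$. Now $D$ commutes with all block diagonal maps. For $n$ large, by inserting a small block diagonal factor at each of the $n$ iterates, we can replace the transition by a diagonal map with entries of distinct moduli. The new periodic orbit is simple, and its exponents tend to those of $O$ as $n\to\infty$.

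It remains to combine two simple orbits $O_1,O_2$. Assume $\dim W^u(O_1)\geq\dim W^u(O_2)$. Theorems~\ref{t.generic} and~\ref{t.connect} give an orbit from $O_1$ to $O_2$, which we make transverse, hence robust. The same theorems then give an orbit from $O_2$ to $O_1$. We linearize near $O_1$ and $O_2$, restore the cycle, and make both transitions diagonal by Lemma~\ref{l.LU}. Closing the cycle after $n_1$ turns near $O_1$ and $n_2$ turns near $O_2$ gives a diagonal return map. Its exponents approximate any prescribed convex combination of those of $O_1$ and $O_2$. They are distinct for $n_1,n_2$ large, and a last perturbation makes them non-zero.
\end{proof}

\section{Locking the maximal exponent on a periodic orbit}\label{s.lock}

\subsection{The local model}

Let $O$ be a simple orbit of period $\pi$ for $f_1\in\cU$, and let $p\in O$. Using charts from a uniformly bounded family, we identify a neighborhood of each $x\in O$ with a neighborhood of $0$ in $T_xM$. We assume that $f_1$ is linear there. We denote by $V_R$ the union of the balls of radius $R$ centered on $O$.

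For $x\in O$, let $B_x$ be a traceless endomorphism of $T_xM$, Hamiltonian in the symplectic case. For $\tau\in[0,1]$, let $A_\tau$ be the return map at $p$ of the cocycle $Df_1(x)e^{\tau B_x}$. We assume:
\begin{center}
each $A_\tau$ is hyperbolic, with real eigenvalues of distinct moduli.
\end{center}

We pass from $A_0$ to $A_1$ slowly in the logarithm of the distance to $O$. Fix a smooth function $\chi\colon\RR\to[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For a small $\beta>0$, set $\tau(v)=\chi(\beta\log|v|)$.

The linear vector field $B_x$ derives from a homogeneous quadratic potential. This potential is a Hamiltonian in the symplectic case, and otherwise a $(d-2)$-form, a primitive of the flux form of $B_x$ in the chart. Multiply it by $\tau$, and let $\psi_x$ be the time-one map of the resulting vector field. Since $\|D^j\tau(v)\|\leq C\beta|v|^{-j}$ for $j=1,2$, we have
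\begin{equation}\label{e.slow}
\psi_x(v)=e^{\tau(v)B_x}v+O(\beta|v|),\qquad D\psi_x(v)=e^{\tau(v)B_x}+O(\beta).
\end{equation}

For $R$ small, let $f_R$ be equal to $v\mapsto f_1(R\psi_x(v/R))$ near each $x\in O$, and to $f_1$ elsewhere. Its $C^1$-distance to $f_1$ is $O(\max\|B_x\|+\beta)$. It coincides with $f_1$ outside $V_R$. It is linear on $V_{2rR}$, for some small $r>0$ independent of $R$, and its return map at $p$ has derivative $A_1$. We call $V_{rR}$ the \emph{core}.

\begin{lemma}\label{l.model}
If $\beta$ is small, there are $\gamma>1$ and a ball $\mathcal B$ centered at $p$ such that the following hold for all small $R$.
\begin{enumerate}
\item There is a function $\|\cdot\|_R$ on $\mathcal B$, comparable to the distance to $p$ uniformly in $R$, with the following property. Let $G'$ fix $p$ and be $C^1$-close enough to the return map $f_R^\pi$ on $\mathcal B$. Along any piece of $G'$-orbit in $\mathcal B\setminus\{p\}$, the function $\|\cdot\|_R$ first decreases and then increases, by a factor at least $\gamma$ at each step but one. Either phase may be empty.
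\item As $R\to0$, the local manifolds $W^s,W^u,W^1,W^d$ of $p$ for $f_R$ converge to those for $f_1$, in the $C^1$-topology, on compact subsets of $\mathcal B\setminus\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling by $1/R$, the return map becomes a fixed diffeomorphism $G$ of $T_pM$. It equals $A_1$ near $0$ and $A_0$ outside a ball. The function $\tau$ varies by $O(\beta)$ during one period, so \eqref{e.slow} gives $DG(v)=A_{\tau(v)}+O(\beta)$. Here the constants depend on $O$.

Choose a smooth path of eigenbases $P_\tau$, so that $P_\tau^{-1}A_\tau P_\tau$ is diagonal. The map $H(v)=P_{\tau(v)}^{-1}v$ is proper and has derivative $P_{\tau(v)}^{-1}+O(\beta)$. It is thus a diffeomorphism. At each point, the derivative of $\widetilde G=H\circ G\circ H^{-1}$ is $O(\beta)$-close to one of the diagonal matrices $P_\tau^{-1}A_\tau P_\tau$.

Write $w=(w^s,w^u)$ in the new coordinates. Then $w'=\widetilde G(w)$ equals $\bar Aw$, where $\bar A$ is the average of $D\widetilde G$ on the segment $[0,w]$. The diagonal entries have constant signs, so $\bar A$ is $O(\beta)$-close to a diagonal matrix which is uniformly hyperbolic. For $\beta$ small and some $\gamma>1$, we get:
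\begin{itemize}
\item[--] if $|w^u|\geq|w^s|$, then $|w'^u|\geq|w'^s|$ and $|w'^u|\geq\gamma|w^u|$;
\item[--] if $|w'^s|>|w'^u|$, then $|w^s|>|w^u|$ and $|w^s|\geq\gamma|w'^s|$.
\end{itemize}
The same argument applies to $C^1$-close maps which fix $0$. This proves the first item, with the function $\max(|w^s|,|w^u|)$ rescaled by $R$.

For the second item, note that $D\widetilde G^{-1}$ preserves and expands constant cones around the stable coordinate space and around the first axis. The manifolds $W^s$ and $W^1$ of $\widetilde G$ are therefore entire graphs over these spaces, with small slope. A point of $W^s$ far from the origin has the form $A_0^{-n}v$, with $n$ large and $v$ in a fixed compact part of $W^s\setminus\{0\}$. Its direction and its tangent space are then close to the stable space of $A_0$. In the same way, far from the origin $W^1$ is asymptotic in direction to the first eigenline of $A_0$. Rescaling gives the convergence of $W^s$ and $W^1$. The argument for $W^u$ and $W^d$ is symmetric.
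\end{proof}

\subsection{The locking estimate}

Let $f\in\cU$ and let $\phi_{i,k}$, $\eps$, $\eps_0$ be as in Section~\ref{s.prelim}. The numbers $\phi_{i,k}(f_R,O)$ do not depend on $R$. Fix a neighborhood $V$ of $O$, so small that a piece of orbit in $V$ passes through $\mathcal B$ once in each period.

\begin{proposition}\label{p.lock}
Assume that $\Delta>S(f)+\eps$ and that $\phi_{i,k}(f_R,O)\leq\Delta$ for all $i,k$. If $R$ is small enough, then $S(g)\leq\Delta$ for any $g\in\cU$ with the following properties:
\begin{itemize}
\item[(a)] outside $V_R$, the $1$-jets of $g$ and $f$ are $\eps_0$-close;
\item[(b)] near $\overline V$, the map $g$ is $C^1$-close enough to $f_R$, the required closeness depending on $R$;
\item[(c)] in the core, $g=f_R$ outside at most five balls, each with diameter smaller than its distance to $O$.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{visit} is a maximal piece of orbit which stays in $V$ and meets $V_R$. An iterate is \emph{exceptional} if it lies in $V_R\setminus V_{rR}$ or in one of the five balls. Each of these six sets lies in a shell around $O$ whose ratio of radii is bounded independently of $R$. By Lemma~\ref{l.model}, a visit contains at most $K$ exceptional iterates, where $K$ does not depend on $R$ or $g$.

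Consider an orbit segment of length $n$ which meets $m$ visits. Remove its exceptional iterates. Since $r$ is small, an orbit cannot jump between the core and $M\setminus V_R$. What remains is thus a union of at most $Km+1$ pieces, of two types.
\begin{itemize}
\item[--] A piece of length $n'$ outside $V_R$ contributes at most $n'(S(f)+\eps)+C$ to $a_n$, by (a) and Lemma~\ref{l.segment}.
\item[--] On a piece of length $n'$ in the core, the derivative is that of $f_R$ along $O$. As $A_1$ is diagonalizable, \eqref{e.local} shows that it contributes at most $n'\Delta+C$.
\end{itemize}
Each exceptional iterate contributes a bounded amount. Let $n_{\rm out}$ be the number of iterates outside $V_R$. By subadditivity,
$$
a_n(g,x)\leq n\Delta-n_{\rm out}(\Delta-S(f)-\eps)+C'(m+1),
$$
where $C'$ does not depend on $R$ or $g$.

Each visit, except possibly the first, starts at a definite distance from $O$. The maps in question are uniformly bi-Lipschitz, so such a visit starts with at least $\kappa\log(1/R)$ iterates outside $V_R$, for some $\kappa>0$. All these visits but possibly the last lie entirely in the segment. Hence $n_{\rm out}\geq(m-2)\kappa\log(1/R)$. For $R$ small we obtain $a_n(g,x)\leq n\Delta+3C'$ for all $x$ and $n$. Therefore $\phi_{i,k}\leq\Delta$ on $\Prob(g)$ for all $i,k$.
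\end{proof}

\section{Proof of the Main Theorem}\label{s.main}

We prove the following more precise statement.

\begin{theorem}\label{t.main}
The diffeomorphisms $g\in\cU$ with a horseshoe of entropy larger than $S(g)$ form an open and dense subset of $\cU$.
\end{theorem}

Openness follows from the persistence of horseshoes and the upper semicontinuity of $S$. For density, we start from a generic $f\in\cU$. It has a horseshoe by Theorem~\ref{t.generic}, so we may assume that $S:=S(f)>0$.

Choose $\mu\in\Prob(f)$ and $i$ such that $S=\max_k\sigma_{i,k}(\mu)-J_i(\mu)^+$. Set $E=E_i$ and $l=\dim E$. Replacing $f$ by $f^{-1}$ if necessary, we assume $i<\ell$. In the symplectic case $E$ is the middle bundle, by (D2).

Fix a small $c>0$, then $\eps>0$ much smaller than $c$, and then $\eps_0\leq\eps$ as in Lemma~\ref{l.segment}. The total perturbation will have size $O(c)$, and will stay in $\cU$.

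\subsection{A maximizing orbit with two homoclinic orbits}

\medbreak\noindent{\bf Step 1. The orbits.}
{\it There is $f_1$, at distance less than $\eps_0/4$ from $f$, with the following properties.
\begin{enumerate}
\item It is linear near a simple orbit $O$ whose exponents are $\eps$-close to those of $\mu$. Whenever $\lambda_j(\mu)$ or $J_i(\mu)$ is non-zero, the corresponding quantity for $O$ has the same sign.
\item The orbit $O$ is homoclinically related to an orbit $O'\neq O$, over which $Df_1|E$ is within $\eps'$ of a cocycle whose product is a homothety. Here $\eps'$ is much smaller than $\eps_0$.
\item The manifolds $W^d(O)$ and $W^1(O)$ meet along a homoclinic orbit $\Gamma_1$.
\end{enumerate}}

Lemma~\ref{l.simple} gives $O$. We then pass to a nearby generic diffeomorphism and apply Theorem~\ref{t.homothety}. If the size of the perturbation of the cocycle is small enough, then $O'\neq O$, since $O$ is simple and has exponents of both signs in $E$. Item 2 is robust. Theorem~\ref{t.connect} gives $\Gamma_1$. Finally we linearize near $O$ and restore $\Gamma_1$ by a local translation.

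\medbreak
Over $O$, write $E=E^s\oplus E^u$ for the stable and unstable parts of $E$, of dimensions $s$ and $k$. By item 1, this $k$ maximizes $\sigma_{i,k}(\mu)$. Since $S>0$, both $s$ and $k$ are positive. By \eqref{e.phi},
$$S=\sigma_{i,k}(\mu)-J_i(\mu)^+\leq\phi_{i,k}(\mu)\leq S,$$
and therefore
\begin{equation}\label{e.slack}
J_i(\mu)^+=\theta_{i,k}J_i(\mu).
\end{equation}

\medbreak\noindent{\bf Step 2. Strengthening the orbit $O$.}
For $x\in O$, define $B'_x$ to be zero on the bundles $E_j$, $j\neq i$, to be $-1/s$ on $E^s(x)$, and to be $1/k$ on a complement of $E^s(x)$ in $E(x)$. We choose this complement at a uniform angle from $E^s(x)$, and Lagrangian in $E(x)$ in the symplectic case.

If $J_i(\mu)\neq0$, set $B''_x=0$. Otherwise, let $B''_x$ be the scalar $-J_i(O)/l$ on $E$, the scalar $J_i(O)/\dim E_\ell$ on $E_\ell$, and zero on the other bundles. In the symplectic case this is again zero.

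We apply Section~\ref{s.lock} with $B_x=cB'_x+B''_x$, whose norm is $O(c)$. As $\tau$ goes from $0$ to $1$:
\begin{itemize}
\item[--] all the exponents on $E^s$ decrease by the same amount $c/s+O(\eps)$;
\item[--] all the exponents on $E/E^s$ increase by the same amount $c/k+O(\eps)$;
\item[--] on each other bundle, the exponents are shifted together by $O(\eps)$.
\end{itemize}
By domination, the exponents on the other bundles stay away from those on $E$, and hence from zero. So each $A_\tau$ is hyperbolic with real eigenvalues of distinct moduli, as required.

Let $\Delta=\Delta_E(f_R,O)$. We claim that $\Delta=\phi_{i,k}(f_R,O)$. If $J_i(\mu)=0$, then $J_i(f_R,O)=0$ by the choice of $B''$. Otherwise $J_i(f_R,O)=J_i(f_1,O)$ has the sign of $J_i(\mu)$. In both cases \eqref{e.slack} gives $J_i^+=\theta_{i,k}J_i$ for $(f_R,O)$, which proves the claim.

It follows that $\Delta\geq S+c-O(\eps)$. Any other function $\phi_{i',k'}$ is at most $S+O(\eps)$ for $(f_1,O)$, and it increases by at most $c(1-1/d)+O(\eps)$. Since $\eps$ is much smaller than $c$, the assumptions of Proposition~\ref{p.lock} hold.

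We take $V$ with closure disjoint from $O'$, and $R$ small. By Lemma~\ref{l.model}, the orbits $O$ and $O'$ are still homoclinically related for $f_R$. Moreover a local translation, supported away from $\overline V$ and of size tending to $0$ with $R$, restores the intersection $\Gamma_1$ of $W^d(O)$ and $W^1(O)$. This may require shrinking $V$ beforehand. We now fix $R$. All later perturbations will respect conditions (a), (b), (c) of Proposition~\ref{p.lock}.

\medbreak
From now on $D=A_1$ denotes the return map in the core. We use coordinates at $p$ given by an eigenbasis $e_1,\dots,e_d$, ordered by increasing moduli. We write $u_1,\dots,u_l$ for those of these vectors which lie in $E$. Thus $u_1,\dots,u_s$ span $E^s$.

We say that a linear map of $E(p)$ is \emph{circular} if:
\begin{itemize}
\item[--] outside the symplectic case, it sends $\RR u_j$ to $\RR u_{j+1}$, with indices modulo $l$;
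\item[--] in the symplectic case, it exchanges $\RR u_j$ and $\RR u_{l+1-j}$ for each $j$.
\end{itemize}

\medbreak\noindent{\bf Step 3. A circular tangency.}
{\it After a perturbation of size less than $\eps_0/4$ supported near $O'$, the orbit $O$ has a homoclinic orbit $\Gamma_0\neq\Gamma_1$ with the following property. Its transition is regular for the blocks $E_1(p),\dots,E_\ell(p)$, and its block diagonal factor is circular on $E(p)$.}

For each large $n$, there is a homoclinic orbit $\Gamma_0$ of $O$ that makes $n$ turns in a fixed small neighborhood of $O'$. We can choose on it points $x$ and $y$, in the unstable and stable spaces of $p$ and inside the core, such that the orbit from $x$ to $y$ consists of these turns and of a bounded number of other iterates.

The bundles $E_j\oplus\dots\oplus E_\ell$ are determined by the past orbit. At $x$ they are therefore the coordinate spaces. Hence $E_j(x)=L^{-1}E_j(p)$ for all $j$, where $L-I$ sends each block into the later ones. In the same way $E_j(y)=UE_j(p)$, where $U-I$ sends each block into the earlier ones. So the transition is regular, and its block diagonal factor on $E(p)$ is the map $E(x)\to E(y)$, read through $L$ and $U$. These two identifications are bounded independently of $n$.

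Along the $n$ turns we modify the derivative on $E$ only, keeping each bundle invariant and keeping the Jacobian. By item 2 of Step 1, a change of size $O(\eps')$ makes each turn act on $E$ as a homothety, in a fixed frame. We then insert at each turn a factor close to the identity in $SL(E)$, or in $Sp(E)$. These groups are connected, so for $n$ large the product of the inserted factors can be any element of a given compact set. The remaining iterates contribute bounded factors. We can thus make the block diagonal factor circular on $E(p)$. Outside the symplectic case, we choose the sign of one entry to match the sign of the determinant. Franks' lemma realizes these changes without affecting $\Gamma_1$.

\medbreak\noindent{\bf Step 4. Affine transitions.}
By an arbitrarily small perturbation outside the core, we make the transition of $\Gamma_1$ regular for the decomposition into eigenlines. We then apply Lemma~\ref{l.LU} to $\Gamma_0$ and to $\Gamma_1$. This uses four small balls in the core. Finally, we make the map affine in charts near the finitely many points of $\Gamma_0\cup\Gamma_1$ outside $V_{2rR}$. All these perturbations are arbitrarily small.

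We call $g_0$ the resulting diffeomorphism. It is affine in charts on a neighborhood of the compact set $\Gamma=O\cup\Gamma_0\cup\Gamma_1$. For $a=0,1$, there are points $x_a,y_a\in\Gamma_a$, in the local unstable and stable spaces of $p$, and integers $T_a$ such that
$$g_0^{T_a}(x_a+v)=y_a+Q_av\quad\text{for small }v.$$
Moreover:
\begin{itemize}
\item[--] $g_0^\pi=D$ near $p$, along the forward orbits of the $y_a$, and along the backward orbits of the $x_a$;
\item[--] $Q_0$ preserves each $E_j(p)$ and is circular on $E(p)$;
\item[--] $Q_1$ is diagonal, $x_1\in\RR e_d$ and $y_1\in\RR e_1$.
\end{itemize}

\subsection{The horseshoe}

The last perturbation is supported in a small ball centered at $y_0$, which is the fifth ball of condition (c). We choose it so that the ball with twice the radius meets $\Gamma$ only at $y_0$.

We fix two small numbers $\delta,\eta>0$, which control respectively the distance of the horseshoe to $\Gamma$ and the $C^1$-size of the perturbation. We also fix a small $\kappa>0$. The integer $n$ then tends to infinity, and $C$ denotes constants which do not depend on $n$.

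\paragraph{The loops.}
For an integer $t\in[\kappa n,2\kappa n]$, the loop of type $t$ starts near $y_0$. It applies $D^t$, follows $\Gamma_1$ from $x_1$ to $y_1$, applies $D^{n-t}$, and follows $\Gamma_0$ from $x_0$ to $y_0$. Its length $N=n\pi+T_0+T_1$ does not depend on $t$. Since $Q_1$ commutes with $D$, in coordinates $v$ centered at $y_0$ it is given by
$$
v\mapsto Q_0\big(Q_1D^n(y_0+v)-x_0\big)+b_t,\qquad b_t=Q_0D^{n-t}(y_1-Q_1x_1).
$$
Set $P=Q_0Q_1D^n$, $v_*=Q_1^{-1}D^{-n}x_0$ and $y_*=Py_0$. The vectors $v_*$ and $y_*$ tend to $0$. The loop sends $v_*+w$ to $y_*+Pw+b_t$.

We will define a shear $\Theta$ which acts only on the coordinates along $E$. Let $g=\Xi\circ g_0$, where $\Xi$ is supported in the fifth ball and is equal to $v\mapsto v_*+\Theta(v-y_*)$ on a fixed smaller ball. A sequence of loops of types $t_j$, $j\in\ZZ$, is then described by
\begin{equation}\label{e.loop}
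w_{j+1}=\Theta(Pw_j+b_{t_j}).
\end{equation}

\begin{lemma}\label{l.true}
Assume that $\Theta$ moves points by at most $\delta$. If $\delta$ is small and $n$ large, any solution of \eqref{e.loop} with $|w_j|\leq d\delta$ for all $j$ corresponds to an orbit of $g$.
\end{lemma}

\begin{proof}
Consider one loop, and let $v,v',v''$ be its formal deviations from $y_0,x_1,x_0$. We have $|v|=O(\delta)$. We also have $|v''|=O(\delta)$, because $Q_0v''=y_*+\Theta^{-1}(w_{j+1})$. Next,
$$x_1+v'=D^t(y_0+v),\qquad x_0+v''=D^{n-t}(y_1+Q_1v').$$
The first identity shows that the stable part of $v'$ tends to $0$. Since $Q_1$ is diagonal, the second shows that its unstable part tends to $0$.

Along each linear stretch, the stable part of a point is controlled by the beginning of the stretch and the unstable part by its end. So the whole loop stays within $O(\delta)$ of $\Gamma$, where the affine formulas are valid. It meets the support of $\Xi$ only when it arrives near $y_0$.
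\end{proof}

\paragraph{The strong directions.}
Write $T_pM=F^-\oplus E\oplus F^+$, where $F^-$ and $F^+$ are the sums of the bundles $E_j$ with $j<i$ and $j>i$. Equation~\eqref{e.loop} splits accordingly.

On $F^+$, which contains $e_d$, the norm of $P^{-1}$ tends to $0$, and $P^{-1}b_t$ has component $-D^{-t}x_1$, which tends to $0$. On $F^-$, the norm of $P$ and the component of $b_t$ tend to $0$. So, for each sequence $(t_j)$, the components along $F^\pm$ have a unique bounded solution. It tends to $0$ uniformly as $n\to\infty$.

The component of $b_t$ along $E$ has the form $P(\zeta_tu_1)$. There are two cases.
\begin{itemize}
\item[--] If $i>1$, then $\zeta_t=0$. This covers the symplectic case.
\item[--] If $i=1$, then $u_1=e_1$ and $\zeta_tu_1=Q_1^{-1}D^{-t}y_1$. In this case $\Delta^-_E(g_0,O)>\Delta$, by (D1).
\end{itemize}

\paragraph{The oscillations.}
We first treat the non-symplectic settings. We have $Pu_j=m_ju_{j+1}$, where $|m_j|$ is comparable to the modulus of the eigenvalue of $D^n$ along $u_j$. Let
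$$\Lambda^-=m_1\cdots m_s,\qquad\Lambda^+=m_{s+1}\cdots m_l.$$
These products are comparable in modulus to $e^{-n\pi\Delta^-_E}$ and $e^{n\pi\Delta^+_E}$. If $\kappa$ is small enough, then in both cases above
\begin{equation}\label{e.sizes}
|\Lambda^+|^{-1}+|\Lambda^-|+|\Lambda^-\zeta_t|\leq Ce^{-n\pi\Delta}\quad\text{for all }t\leq2\kappa n.
\end{equation}
Indeed, when $i=1$, the margin $\Delta^-_E-\Delta>0$ absorbs the exponential growth of $\zeta_t$.

Fix a smooth odd $1$-periodic function $\Phi$ with $\Phi(z)=z$ for $|z|\leq1/4$. With the constant $C$ of \eqref{e.sizes}, set $h=5C\eta^{-1}e^{-n\pi\Delta}$. Denoting by $z(w)$ the coordinate of $w$ along $u_1$, define
$$\Theta(w)=w+\eta h\,\Phi(z(w)/h)\,u_{s+1}.$$
This is the time-one map of the vector field with stream function $\eta h^2\Psi(z/h)$ in the plane of $u_1,u_{s+1}$, where $\Psi'=\Phi$. The function $\Psi$ is bounded. Multiplying the stream function by a fixed cut-off function, and composing with two local translations, we obtain $\Xi$. Its $C^1$-distance to the identity is $O(\eta)+o(1)$, which is compatible with condition (b) for $\eta$ small.

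Choose integers $q_j\in[0,\delta/2h]$ and look for a solution of \eqref{e.loop} such that $z_j:=z(w_j)$ satisfies $|z_j-q_jh|\leq h/5$. There, $\Theta$ adds $\eta(z_j-q_jh)$ to the coordinate along $u_{s+1}$. Following a coordinate around the circular permutation, we find that the coordinate of $w_j$ along $u_{s+1}$ equals
$$\Lambda^-(z_{j-s}+\zeta_{t_{j-s}})+\eta(z_j-q_jh),$$
and also equals $z_{j+k}/\Lambda^+$. So the equation along $E$ is equivalent to
\begin{equation}\label{e.delay}
z_j=q_jh+\frac1\eta\left(\frac{z_{j+k}}{\Lambda^+}-\Lambda^-\big(z_{j-s}+\zeta_{t_{j-s}}\big)\right).
\end{equation}
By \eqref{e.sizes}, for $n$ large the right-hand side defines a contraction of the set of sequences bounded by $\delta$. Its image consists of sequences with $|z_j-q_jh|\leq h/5$. Hence \eqref{e.delay} has a unique solution in this set.

The other coordinates of $w_j$ along $E$ are determined by this solution. For $2\leq a\leq s$, the coordinate along $u_a$ has the form $m_1\cdots m_{a-1}(z+\zeta_t)$. For $a>s$, it has the form $z/(m_a\cdots m_l)$. Here $|z|\leq\delta$, and $m_1\zeta_t\to0$ because $n-t\to\infty$. So these coordinates tend to $0$ uniformly, and Lemma~\ref{l.true} applies. The number of admissible values for $q_j$ is at least $C^{-1}e^{n\pi\Delta}$.

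\paragraph{The symplectic case.}
Here $E(p)$ is the $\omega$-orthogonal sum of the planes spanned by $u_a$ and $u_{l+1-a}$, for $1\leq a\leq s$, and $P$ preserves each of them. We apply the previous construction in each plane, with $l=2$, $s=k=1$ and $\zeta_t=0$, replacing $\Delta$ by the positive exponent of that plane. The shear $\Theta$ is the product of the planar shears. It is the time-one map of a Hamiltonian, which we cut off as before. The symbol $q_j$ is now a tuple. The positive exponents of the planes add up to $\Delta$, so it again takes at least $C^{-1}e^{n\pi\Delta}$ values.

\paragraph{Hyperbolicity and entropy.}
To each sequence $(t_j,q_j)_{j\in\ZZ}$ we have associated the point $y_0+v_*+w_0$. This map is continuous and intertwines the shift with $g^N$. It is injective, since $q_j$ is read from $w_j$, and $t_j$ is the date at which the $j$-th loop passes near $x_1$. Let $K_0$ be its image. The sets $g^j(K_0)$, $0\leq j<N$, are disjoint, because a loop is near $y_0$ only at its ends. Let $K$ be their union.

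On $K_0$, the derivative of $g^N$ is a constant matrix. It contracts $F^-$ and expands $F^+$. By \eqref{e.delay}, its eigenvalues $\xi$ on $E$, or on each plane in the symplectic case, satisfy
$$\eta=\xi^k/\Lambda^+-\Lambda^-\xi^{-s}.$$
For $n$ large, \eqref{e.sizes} excludes $|\xi|=1$. So $K$ is a horseshoe.

There are at least $\kappa n-1$ values for $t_j$. Therefore
$$
\htop(g,K)\geq\frac{n\pi\Delta+\log n-C}{n\pi+T_0+T_1}>\Delta
$$
for $n$ large. On the other hand, $g$ satisfies conditions (a), (b), (c) of Proposition~\ref{p.lock}, so $S(g)\leq\Delta$. This proves Theorem~\ref{t.main}. \qed

\section{Proofs of the consequences}\label{s.consequences}

\begin{proof}[Proof of the Main Theorem and of Theorem~\ref{t.robust}]
The open sets $\cU$ of Section~\ref{s.prelim} have a dense union in $\cD_\omega(M)$, and in the set of robustly transitive diffeomorphisms. In each of them we apply Theorem~\ref{t.main}. The number $S(f)$ bounds the supremum in \eqref{e.tail}, which in turn bounds $h^*(f)$.
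\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dichotomy} and Corollary~\ref{c.invariance}]
The union of $\cD_\omega(M)$ and of the interior of its complement is open and dense. On the first set, $h^*<\htop$ generically by the Main Theorem. On the second, $h^*=\htop$ generically by \cite[Theorem 3]{BCF}. So (i) and (ii) are equivalent.

In the volume-preserving case, (ii) and (iii) are generically equivalent by \cite[Theorem B and Corollary 1]{ACW}. In the symplectic case, their equivalence follows from (D2). The corollary holds because $h^*$ and $\htop$ are invariant under topological conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.limit}]
If $\mu_n\to\mu$, then $\limsup h(f,\mu_n)\leq h(f,\mu)+h^*(f)$ by \cite{Mi}. One can take $h=\htop(f)-h^*(f)$, which is positive by the Main Theorem.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABC} F. Abdenur, C. Bonatti, S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms. \emph{Israel J. Math.} 183 (2011).

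\bibitem{ABCDW} F. Abdenur, C. Bonatti, S. Crovisier, L. D\'iaz, L. Wen, Periodic points and homoclinic classes. \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{ArBC} M.-C. Arnaud, C. Bonatti, S. Crovisier, Dynamiques symplectiques g\'en\'eriques. \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem{ACW} A. Avila, S. Crovisier, A. Wilkinson, Diffeomorphisms with positive metric entropy. \emph{Publ. Math. IH\'ES} 124 (2016).

\bibitem{BV} J. Bochi, M. Viana, Lyapunov exponents: how frequently are dynamical systems hyperbolic? In \emph{Modern dynamical systems and applications}, Cambridge Univ. Press (2004).

\bibitem{BC} C. Bonatti, S. Crovisier, R\'ecurrence et g\'en\'ericit\'e. \emph{Invent. Math.} 158 (2004).

\bibitem{BD} C. Bonatti, L. D\'iaz, Robust heterodimensional cycles and $C^1$-generic dynamics. \emph{J. Inst. Math. Jussieu} 7 (2008).

\bibitem{BDP} C. Bonatti, L. D\'iaz, E. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources. \emph{Ann. of Math.} 158 (2003).

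\bibitem{BDV} C. Bonatti, L. D\'iaz, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}. Springer (2005).

\bibitem{BCF} J. Buzzi, S. Crovisier, T. Fisher, The entropy of $C^1$-diffeomorphisms without a dominated splitting. \emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1606.01765.

\bibitem{BCF2} J. Buzzi, S. Crovisier, T. Fisher, Local perturbations of conservative $C^1$ diffeomorphisms. \emph{Nonlinearity} 30 (2017).

\bibitem{CT} T. Catalan, A. Tahzibi, A lower bound for topological entropy of generic non-Anosov symplectic diffeomorphisms. \emph{Ergodic Theory Dynam. Systems} 34 (2014).

\bibitem{Co} G. Contreras, Ground states are generically a periodic orbit. \emph{Invent. Math.} 205 (2016).

\bibitem{DFPV} L. D\'iaz, T. Fisher, M. J. Pacifico, J. Vieitez, Entropy-expansiveness for partially hyperbolic diffeomorphisms. \emph{Discrete Contin. Dyn. Syst.} 32 (2012).

\bibitem{Ha} S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows. \emph{Ann. of Math.} 145 (1997).

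\bibitem{HT} V. Horita, A. Tahzibi, Partial hyperbolicity for symplectic diffeomorphisms. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006).

\bibitem{LVY} G. Liao, M. Viana, J. Yang, The entropy conjecture for diffeomorphisms away from tangencies. \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{Mi} M. Misiurewicz, Topological conditional entropy. \emph{Studia Math.} 55 (1976).

\bibitem{Newhouse} S. Newhouse, Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces. \emph{Ast\'erisque} 51 (1978).

\bibitem{Sc} S. Schreiber, On growth rates of subadditive functions for semiflows. \emph{J. Differential Equations} 148 (1998).

\end{thebibliography}

\end{document}
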